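\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{{\em Proof.} }
\newcommand{\epf}{\hfill $\Box$ \bigskip}

\begin{document}

\title{Generalized Hydrodynamics of \\ Calogero Models of Types $A$ and $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized hydrodynamics predicts that a quantum Calogero gas in a slowly
varying potential is described by a density on the one-particle phase space.
This density should move with Newton's flow, and in equilibrium it should obey
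Haldane's exclusion statistics. We prove these predictions for every coupling
$k>0$. The main result is an Egorov theorem for the $N$-particle dynamics, with
an error $O(1/N)$ in operator norm. It holds for the models of types $A$ and $B$
with exchange terms, hence for all initial states and all spin sectors, and the
potential need not be harmonic. For the scalar model of type $A$ the
non-symmetric Jack polynomials then give the exclusion bound $1/(2\pi k)$ on the
density, the free energy, and a law of large numbers for inhomogeneous Gibbs
states. Together these results determine the limiting particle density at all
times after a sudden change of the trap.
\end{abstract}

\section{Introduction}

The Calogero models describe $N$ quantum particles on a line with inverse-square
interactions. In a harmonic trap they have complete orthogonal systems of
eigenfunctions, built from the non-symmetric Jack polynomials; see Baker and
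Forrester \cite{BF} and Dunkl \cite{D2}. This paper concerns the motion of a gas
of many such particles in a trap which need not be harmonic.

The model of type $A$, with parameter $k>0$ and potential $V$, is
\begin{equation}\label{HA}
-\frac{\hbar^2}{2}\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+\hbar^2k\sum_{j<l}\frac{k-(jl)}{(x_j-x_l)^2}+\sum_{j=1}^NV(x_j),
\end{equation}
where $(jl)$ exchanges $x_j$ and $x_l$. On symmetric functions it is the scalar
Calogero model, and the other symmetry types give the spin models. The model of
type $B$ has a second parameter $k_1\ge0$ and an even potential:
\begin{multline}\label{HB}
-\frac{\hbar^2}{2}\sum_{j=1}^N\Big(\frac{\partial^2}{\partial x_j^2}
-\frac{k_1(k_1-\sigma_j)}{x_j^2}\Big)\\
+\hbar^2k\sum_{j<l}\Big\{\frac{k-\sigma_{jl}}{(x_j-x_l)^2}
+\frac{k-\tau_{jl}}{(x_j+x_l)^2}\Big\}+\sum_{j=1}^NV(x_j).
\end{multline}
Here $\sigma_j,\sigma_{jl},\tau_{jl}$ are the reflections in the hyperplanes
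$x_j=0$, $x_j=x_l$, $x_j=-x_l$. For quadratic $V$ this is Yamamoto's model
\cite{Y}, \cite{D2}.

We fix the parameters and take $\hbar=1/N$. The kinetic, interaction and
potential energies are then all of order $N$. In microscopic units this is a gas
of density of order one, in the potential $V(x/N)$, observed at time $Nt$. This
is the Euler scale.

Generalized hydrodynamics (Castro-Alvaredo, Doyon and Yoshimura \cite{CDY},
Bertini et al.\ \cite{BCDF}, and with external forces \cite{DY}) describes an
integrable gas on this scale by a density $f_t(x,p)$ of quasiparticles with
position $x$ and rapidity $p$. Bulchandani, Kulkarni, Moore and Cao \cite{BKMC}
argued that for the Calogero model its equation is
\begin{equation}\label{GHD}
\partial_tf+p\,\partial_xf-V'(x)\,\partial_pf=0,
\end{equation}
and confirmed this numerically for the classical model. Theirs is the closest
earlier work. At zero temperature there is also the collective field theory of
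Abanov and Wiegmann \cite{AW}. In equilibrium in a trap $V_0$ the expected
density is
\begin{equation}\label{Wu}
f=\frac1{2\pi}\,n\big(\beta(\tfrac12p^2+V_0(x))-\mu\big),\qquad
n(\epsilon)=\frac1{y+k},\quad y^k(1+y)^{1-k}=e^\epsilon .
\end{equation}
This is the local form of Sutherland's thermodynamics \cite{Su}, written in terms
of the exclusion statistics of Haldane \cite{Ha} and Wu \cite{Wu}; see
\cite{BW}.

Rigorous results on generalized hydrodynamics exist for classical systems such as
hard rods \cite{BDS}, the box-ball system \cite{CS} and the Toda lattice
\cite{Ag}; Spohn \cite{Sp} surveys the subject. The derivation of the Euler
equations from quantum dynamics by Nachtergaele and Yau \cite{NY} assumes an
ergodic hypothesis. We know of no earlier proof of (\ref{GHD}) for the quantum
model with general $V$, apart from the cases $k=0,1$ of free particles.

We prove (\ref{GHD}) and (\ref{Wu}) when the potentials are quadratic plus a
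bounded smooth function, in the class specified below. This class includes double
wells and periodic lattices. To a function $\phi(x,p)$ we attach an observable
$F(\phi)$, which measures $\iint\phi f$ and equals $N^{-1}\sum_j\phi(x_j)$ when
$\phi$ does not depend on $p$. If $H$ is (\ref{HA}) or (\ref{HB}) and $\Phi_t$ is
the flow of one classical particle in $V$, the main estimate is
\begin{equation}\label{main}
\big\|e^{itH/\hbar}F(\phi)e^{-itH/\hbar}-F(\phi\circ\Phi_t)\big\|
\le c\,e^{c|t|}/N .
\end{equation}
It needs no assumption on the state, and it remains valid after the times at
which the ordinary Euler equations form shocks.

The proofs use Dunkl operators as momenta, following Polychronakos \cite{Po}. The
commutator of a position and its momentum is of order one, so ordinary
semiclassical calculus does not apply. However, its contributions cancel after
summing over the particles. This cancellation is modelled on the theory of
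operators with trace-class commutator, due to Pincus \cite{Pi} and to Helton and
Howe \cite{HH}. There $2\pi kf$ corresponds to the principal function, which lies
between 0 and 1 when the commutator has rank one. No theorem of that theory is
used. The commutators of symmetrized polynomials in positions and Dunkl operators
have been studied algebraically in \cite{EKR}.

Section 2 collects the known facts that are needed. Section 3 contains the proof
of (\ref{main}) for type $A$, and the hydrodynamic limit (Theorems \ref{egorov}
and \ref{hydro}). In Section 4 the observables $F(\phi)$ are related to the Jack
polynomials, which gives the exclusion principle (Theorem \ref{pauli}). Section 5
treats Gibbs states and proves (\ref{Wu}) (Theorem \ref{gibbs}). Type $B$ is the
subject of Section 6.

\subsubsection*{Notations Used Throughout}

\begin{itemize}
\item $\hbar=1/N$; the letter $c$ denotes constants independent of $N$;
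\item $z=(x,p)\in\R^2$, $\zeta=(x+ip)/\sqrt2$, and $h_0=|\zeta|^2=(x^2+p^2)/2$;
double integrals are with respect to $dx\,dp$;
\item $\{\phi,h\}=\partial_x\phi\,\partial_ph-\partial_p\phi\,\partial_xh$;
\item for $v,v'\in\R^2$, $e_v(z)=e^{i(v_1x+v_2p)}$ and
$v\wedge v'=v_1v_2'-v_2v_1'$, so that $\{e_v,e_{v'}\}=-(v\wedge v')e_{v+v'}$;
\item $\calB$ is the set of functions $\phi=\int e_v\,d\hat\phi(v)$, where
$\hat\phi$ is a complex measure with $\int(1+|v|)^m\,d|\hat\phi|<\infty$ for all
$m$; it contains the Schwartz functions of $z$, the Schwartz functions of $x$
alone, and the trigonometric polynomials;
\item a one-particle operator is a family $Y=(Y_1,\ldots,Y_N)$ of bounded
operators with $wY_jw^{-1}=Y_{w(j)}$ for $w\in S_N$; products are taken index by
index, and $M(Y)=N^{-1}\sum_jY_j$;
\item a state is a positive operator of trace one; $\|\cdot\|_2$ is the
Hilbert--Schmidt norm.
\end{itemize}

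\section{Background}

Let $\calH=L^2(\R^N,\prod_{j<l}|x_j-x_l|^{2k}dx)$, let $\calH^+$ be its subspace
of symmetric functions, and let $\calS$ be the Schwartz space of $\R^N$. The
Dunkl operators \cite{D1}
$$
T_j=\frac{\partial}{\partial x_j}+k\sum_{l\ne j}\frac{1-(jl)}{x_j-x_l}
$$
commute with each other and are skew-symmetric on $\calS$. They satisfy the
product rule $T_j(g\psi)=gT_j\psi+(\partial_jg)\psi$ when $g$ is symmetric. The
Dunkl transform is unitary on $\calH$, maps $\calS$ onto itself, and turns the
$T_j$ into multiplication operators (de Jeu \cite{dJ}).

Put $p_j=-i\hbar T_j$. Conjugation by $\prod_{j<l}|x_j-x_l|^k$ takes
$\sum_j(\frac12p_j^2+V(x_j))$ to (\ref{HA}). The joint spectral values of the
$p_j$ are the rapidities. A spin model is obtained by tensoring $\calH$ with a
spin space and passing to a subspace, so norm estimates on $\calH$ apply to all
of these models.

For $v\in\R^2$ let $A_j(v)=v_1x_j+v_2p_j$. Directly from the definition,
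\begin{equation}\label{ccr}
[A_j(v),A_l(v')]=i\hbar\,(v\wedge v')\,c_{jl},\qquad
c_{jj}=1+k\sum_{l\ne j}(jl),\quad c_{jl}=-k(jl)\ \ (j\ne l).
\end{equation}
Write $C_j=\hbar c_{jj}$, so that $\|C_j\|\le1+k$. If $v_2\ne0$, then $A_j(v)$ is
conjugate to $v_2p_j$ under multiplication by $\exp(iv_1|x|^2/2\hbar v_2)$. Hence
$A_j(v)$ is essentially self-adjoint on $\calS$, and
$$
W_j(v):=e^{iA_j(v)}
$$
preserves $\calS$. Formulas involving unbounded operators are understood on
$\calS$. Integrating (\ref{ccr}) gives
\begin{equation}\label{conj}
W_j(v)A_l(v')W_j(-v)=A_l(v')-\hbar(v\wedge v')\int_0^1W_j(sv)c_{jl}W_j(-sv)\,ds,
\end{equation}
and therefore
\begin{equation}\label{near}
\|[W_j(v),W_l(v')]\|\le\hbar k\,|v\wedge v'|\qquad(j\ne l).
\end{equation}

Let $a_j=(x_j+ip_j)/\sqrt2$ and $H_0=\frac12\sum_j(x_j^2+p_j^2)$. The map
$g\mapsto g(a_1^*,\ldots,a_N^*)e^{-|x|^2/2\hbar}$ identifies the polynomials with
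a dense subspace of $\calH$, spanned by the generalized Hermite functions
(\cite{BF}, \cite{R}). Under this identification $a_j^*$ is multiplication by
$x_j$, and $a_j$ is $\hbar T_j$. The inner product is a multiple of
$g(\hbar T)g'|_{x=0}$ for real $g,g'$. On polynomials of degree $d$, $H_0$ acts
as the scalar $\hbar(d+N/2+kN(N-1)/2)$.

Let $h_2=(p^2+\kappa x^2)/2$ with $\kappa\ge0$, and let $H_2=\sum_jh_2(x_j,p_j)$.
This operator is essentially self-adjoint on $\calS$. If $L_t$ is the linear flow
of $h_2$, then
\begin{equation}\label{quad}
e^{itH_2/\hbar}A_j(v)e^{-itH_2/\hbar}=A_j(L_t^{T}v).
\end{equation}
For $\kappa=0$ this follows from the Dunkl transform and the product rule. For
$\kappa=1$ it holds because $a_j$ lowers the degree by one, and the other cases
follow by a dilation. We also allow $h_2=0$.

The product rule gives the next identity when $v_2'=0$, and the rotations
(\ref{quad}) extend it to all $v'$:
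\begin{equation}\label{kick}
\frac i\hbar\Big[\sum_lW_l(v'),A_j(v)\Big]=i(v\wedge v')\,W_j(v').
\end{equation}
Likewise $\sum_lc_{jl}=1$ shows that conjugation by $\exp(i\sum_lA_l(v)/\hbar)$
translates all the pairs $(x_j,p_j)$ by a common vector. Every vector occurs in
this way.

Finally we need some facts from \cite[Section 2]{D2}. The polynomials are the
orthogonal direct sum of spaces $E_\lambda$, indexed by the partitions
$\lambda=(\lambda_1\ge\cdots\ge\lambda_N\ge0)$. The space $E_\lambda$ is
homogeneous of degree $|\lambda|$. It has a basis $\omega_\alpha$, where $\alpha$
runs over the permutations of $\lambda$, such that
$w\omega_\alpha=\omega_{w\alpha}$ and
\begin{equation}\label{jack}
T_jx_j\,\omega_\alpha=\big(\alpha_j+1+k(N-1-\#\{l:\alpha_l>\alpha_j\})\big)
\omega_\alpha+k\sum_{\alpha_l>\alpha_j}(jl)\,\omega_\alpha .
\end{equation}
The normalized sums $\Psi_\lambda$ of these bases are multiples of the symmetric
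Jack polynomials. They form an orthonormal basis of $\calH^+$, and
\begin{equation}\label{actions}
H_0\Psi_\lambda=\Big(\frac12+\sum_ju_j(\lambda)\Big)\Psi_\lambda,\qquad
u_j(\lambda):=\hbar\big(\lambda_j+k(N-j)\big).
\end{equation}

\section{The Transport Theorem}

The observables are averages of Weyl-ordered functions of $(x_j,p_j)$, in the
sense of Anderson \cite{An}.

\begin{definition}
For $\phi\in\calB$ let $F(\phi):=\int M(W(v))\,d\hat\phi(v)$.
\end{definition}

The operator $F(\phi)$ is bounded uniformly in $N$, commutes with $S_N$, and is
self-adjoint when $\phi$ is real. If $\phi$ depends only on $x$, or only on $p$,
then $F(\phi)$ is the average of $\phi$ over the positions, or over the
rapidities. All the estimates below rest on the following cancellation.

\begin{lemma}\label{swap}
For one-particle operators $Y,Z$,
$$
\|M(YCZ-ZCY)\|\le2\hbar\|Y_1\|\|Z_1\|+k\|[Y_1,Z_2]\| .
$$
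\end{lemma}

\pf We have $Y_jC_jZ_j=\hbar Y_jZ_j+\hbar k\sum_{l\ne j}Y_jZ_l(jl)$. Write the
same formula for $Z_jC_jY_j$, sum over $j$, and interchange the names of $j$ and
$l$. The result is
$$
M(YCZ-ZCY)=\hbar M([Y,Z])+\frac{\hbar k}N\sum_{j\ne l}[Y_j,Z_l]\,(jl).
$$
Since $\hbar(N-1)\le1$, the bound follows. \epf

\begin{proposition}\label{bracket}
For $b,\phi\in\calB$,
$$
\Big\|\frac i\hbar[NF(b),F(\phi)]-F(\{\phi,b\})\Big\|
\le\frac\hbar6\iint|v\wedge v'|^2\big(2+k^2|v\wedge v'|\big)\,
d|\hat\phi|(v)\,d|\hat b|(v').
$$
\end{proposition}

\pf It suffices to take $\phi=e_v$ and $b=e_{v'}$. Let $\gamma=v\wedge v'$, and
suppress the particle index. For $0\le t\le1$ put
$$
B=A(v'),\quad e(s)=W(s(v+tv')),\quad X=W((1-t)v'),\quad
L(t)=\int_0^1e(s)Xe(1-s)\,ds.
$$
By (\ref{kick}) and Duhamel's formula,
$\frac i\hbar[NF(b),F(\phi)]=-\gamma M(L(0))$. Also
$F(\{\phi,b\})=-\gamma M(L(1))$. So we must estimate $M(L'(t))$.

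Let $\Delta$ be the triangle $s_1+s_2+s_3=1$, $s_r\ge0$, with the measure
$ds_1ds_2$. Then
\begin{multline*}
-iL'(t)=\int_\Delta\big\{e(s_1)Be(s_2)Xe(s_3)+e(s_1)Xe(s_2)Be(s_3)\big\}\\
-\int_0^1e(s)BXe(1-s)\,ds .
\end{multline*}
In the first two terms move $B$ next to $X$, with which it commutes. This
produces the last integrand with the weights $s$ and $1-s$, so these
contributions cancel the last term. The commutators remain, and by (\ref{ccr}),
$[B,e(s)]=\gamma\int_0^se(r)Ce(s-r)\,dr$. Hence
$$
-iL'(t)=\gamma\int_\Delta\big\{s_1\,e(s_1)Ce(s_2)Xe(s_3)
-s_3\,e(s_1)Xe(s_2)Ce(s_3)\big\}.
$$
A cyclic change of variables in the second term gives
$$
-iL'(t)=\gamma\int_\Delta s_1\,(YCZ-ZCY),\qquad Y=e(s_1),\quad Z=e(s_2)Xe(s_3).
$$
By (\ref{near}), $Y_1$ commutes with $e(s)_2$, and
$\|[Y_1,X_2]\|\le\hbar k|\gamma|$. Lemma \ref{swap} and $\int_\Delta s_1=1/6$ now
give $\|M(L'(t))\|\le\hbar|\gamma|(2+k^2|\gamma|)/6$. \epf

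For the rest of this section fix $h=h_2+b$, with $b\in\calB$ real. Let $\Phi_t$
be the Hamiltonian flow of $h$, and put
$$
H=H_2+NF(b),\qquad U_t=e^{-itH/\hbar}.
$$
When $h_2=(p^2+\kappa x^2)/2$ and $b=b(x)$, this is (\ref{HA}) with
$V=\kappa x^2/2+b$.

\begin{theorem}\label{egorov}
For each Schwartz function $\phi$ on $\R^2$ there is a constant $c$, depending
only on $k,h,\phi$, such that on $\calH$
$$
\|U_t^*F(\phi)U_t-F(\phi\circ\Phi_t)\|\le c\,e^{c|t|}/N
\qquad(N\ge2,\ t\in\R).
$$
\end{theorem}

\pf The derivatives of $h$ of order at least two are bounded. By Gronwall's
inequality $\phi_t:=\phi\circ\Phi_t$ is a Schwartz function, and each of its
seminorms grows at most exponentially in $|t|$. Also
$\partial_t\phi_t=\{\phi_t,h\}$.

By (\ref{quad}),
$e^{isH_2/\hbar}F(\phi_t)e^{-isH_2/\hbar}=F(\phi_t\circ L_s)$. Thus
$\frac i\hbar[H_2,F(\phi_t)]=F(\{\phi_t,h_2\})$ exactly. It follows that
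$$
\frac d{ds}\,U_s^*F(\phi_{t-s})U_s
=U_s^*\Big(\frac i\hbar[NF(b),F(\phi_{t-s})]-F(\{\phi_{t-s},b\})\Big)U_s .
$$
Integrate from $0$ to $t$ and apply Proposition \ref{bracket}. \epf

The error is $o(N^{-1/2})$, so fluctuations of the order of the central limit
theorem are transported by $\Phi_t$ as well.

\begin{definition}
A sequence of states $\rho_N$ has {\em profile} $f$, a probability measure on
$\R^2$, if $\|(F(\phi)-\int\phi\,df)\rho_N^{1/2}\|_2\to0$ for every Schwartz
function $\phi$. It has {\em bounded energy} if $\tr\rho_NH_0=O(N)$.
\end{definition}

Duhamel's formula, (\ref{conj}) and the inequality
$\sum_jA_j(v')^2\le2|v'|^2H_0$ show that, for states of bounded energy,
\begin{equation}\label{lip}
\big\|\big(F(e_{v+v'})-F(e_v)\big)\rho_N^{1/2}\big\|_2\le c\,|v'|\,(1+|v|).
\end{equation}

\begin{theorem}\label{hydro}
If $\rho_N$ has profile $f_0$, then $U_t\rho_NU_t^*$ has profile
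$f_t=(\Phi_t)_*f_0$ for every $t$. For the Hamiltonian (\ref{HA}), $f_t$ is a weak
solution of (\ref{GHD}). If in addition $\rho_N$ has bounded energy, then the
empirical measures of the positions and of the rapidities at time $t$ converge
weakly, in probability, to the two marginals of $f_t$.
\end{theorem}

\pf The first assertion is immediate from Theorem \ref{egorov}, and the second is
Liouville's equation. By (\ref{kick}), $\frac i\hbar[NF(b),A_j(v)]$ has norm at
most $c|v|$. With (\ref{quad}) this shows that
$U_t^*A_j(v)U_t-A_j(L_t^Tv)$ is bounded uniformly in $N$. So the states at time
$t$ have bounded energy, and (\ref{lip}) applies to them.

Approximate $e_v$ by the Schwartz functions $e_ve^{-\varepsilon h_0}$. By
(\ref{lip}), the definition of the profile $f_t$ extends to $\phi=e_v$. For
$v_2=0$, and for $v_1=0$, this says that the characteristic functions of the two
empirical measures converge in mean square. \epf

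\section{The Exclusion Principle}

The aim of this section is to identify $F(\phi)$ for a radial function $\phi$.
For $w>0$ define one-particle operators
$$
R^+=(aa^*+w)^{-1},\qquad R^-=(a^*a+w)^{-1}.
$$

\begin{proposition}\label{res}
For each $w>0$, $\ \|F((h_0+w)^{-2})-M(R^+R^-)\|\le c\hbar$ on $\calH$.
\end{proposition}

\pf We work with the first particle and suppress its index. Let $m=\sqrt w$, and
define
$$
\sigma(z)=\begin{pmatrix}0&\zeta\\ \bar\zeta&0\end{pmatrix}
=x\sigma^x+p\sigma^p,\qquad
D=\begin{pmatrix}0&a\\ a^*&0\end{pmatrix}.
$$
The Hermite functions are analytic vectors for $D$, so $D$ is essentially
self-adjoint on $\calS^2$. Put $G=(D-im)^{-1}$ and $g=(\sigma-im)^{-1}$. Then
$$
G_{11}=imR^+,\qquad G_{22}=imR^-,\qquad g_{21}=\bar\zeta/(h_0+w).
$$
Write $g=\int\hat g(v)e_v\,dv$. The entries of $\hat g$ are linear combinations
of the Bessel function $K_0(\sqrt{2w}\,|v|)$ and its first derivatives. They are
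integrable and decay exponentially.

{\em Step 1: a formula for $G$.} Differentiate $W(v)$ in the direction $v'$ by
Duhamel's formula, and use (\ref{conj}). This gives
$$
A(v')W(v)=-i\partial_{v'}W(v)-(v'\wedge v)J(v),
$$
where
$$
J(v)=\int_0^1(1-r)\,W(rv)\,C\,W((1-r)v)\,dr .
$$
Apply $D-im$ to $\int\hat g(v)W(v)\,dv$ and use $(\sigma-im)g=1$. The integration
by parts is allowed, because matrix elements of $W(v)$ between vectors of $\calS$
are $C^1$ in $v$, with gradient $O(1+|v|)$. Multiplying by $G$ we obtain
\begin{equation}\label{param}
G=\int\hat g(v)W(v)\,dv+G\int(v_2\sigma^x-v_1\sigma^p)\,\hat g(v)J(v)\,dv .
\end{equation}

{\em Step 2: variation of the formula.} Let $B$ be self-adjoint, of finite rank,
with range in $\calS$. Replace $p$ by $p+\varepsilon B$; in this case write
$\partial=\partial_p$ and $X=x$. Alternatively, replace $x$ by $x+\varepsilon B$,
and write $\partial=\partial_x$ and $X=-p$. In both cases $C$ is replaced by the
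bounded operator $C-i\varepsilon[X,B]$. The perturbed operators $W(v)$ still
preserve $\calS$, by Duhamel's formula. Step 1 used nothing else, so
(\ref{param}) holds for the perturbed pair. We differentiate it at
$\varepsilon=0$. The result is linear in $B$, so we may then take
$B=(\eta,\cdot)\psi$ with $\eta,\psi\in\calS$.

Call a product of operators $W(v)$ and entries of $G$ a {\em word}. By Duhamel's
formula and the resolvent identity, the derivative of a word $Y$ has the form
$\sum Y'BY''$. Here $Y',Y''$ are words, and $\sum$ denotes a finite sum of
integrals with scalar weights. The same two formulas give
\begin{equation}\label{der}
[X,Y]=i\sum Y'CY'',\qquad [X_2,Y]=i\hbar\sum Y'c_{12}Y'',
\end{equation}
where $X_2$ is the operator $X$ of the second particle.

Now take traces. The trace of $\sum Y'BY''$ is $(\eta,\delta Y\,\psi)$, where
$\delta Y:=\sum Y''Y'$. In particular,
$$
\delta\int\hat g(v)W(v)\,dv=\int\widehat{\partial g}(v)W(v)\,dv,\qquad
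\delta G_{21}=-\sum_{r,s}(\partial\sigma)_{rs}\,G_{s1}G_{2r}.
$$
The last term of (\ref{param}) is an integral of operators $YCZ$, where $Y$ and
$Z$ are words. The derivative of $YCZ$ is
$$
\sum Y'BY''CZ+\sum YCZ'BZ''-iY[X,B]Z .
$$
The trace of its last term is $(\eta,i[X,ZY]\psi)$. Expand this by (\ref{der}).
The whole trace is then $(\eta,\Theta\psi)$, where
\begin{equation}\label{theta}
\Theta=\sum\big\{Y''C(ZY')-(ZY')CY''\big\}
+\sum\big\{(Z''Y)CZ'-Z'C(Z''Y)\big\}.
\end{equation}
Since $\eta,\psi$ are arbitrary, we have an identity of bounded operators. It
expresses $\delta G_{21}-\int\widehat{\partial g}_{21}W\,dv$ as an integral of
operators $\Theta$, with weights $O(|v||\hat g(v)|)$.

{\em Step 3: the average over the particles.} Each bracket in (\ref{theta}) has
the form treated in Lemma \ref{swap}. The words in it have a bounded number of
factors, and their $W$-factors have arguments of length at most $|v|$. By the
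second formula of (\ref{der}), such a word in the first particle has commutators
of norm $O(\hbar(1+|v|))$ with $x_2$ and $p_2$. By Duhamel's formula and the
resolvent identity, its commutator with such a word in the second particle has
norm $O(\hbar(1+|v|)^2)$. The weights in $\sum$ have total mass $O(1+|v|)$. Thus
$\|M(\Theta)\|\le c\hbar(1+|v|)^3$, and
$$
\|M(\delta G_{21})-F(\partial g_{21})\|\le c\hbar .
$$
Combine the two cases to obtain $\partial=\partial/\partial\bar\zeta$. Then
$\delta G_{21}=-G_{11}G_{22}=wR^+R^-$ and $\partial g_{21}=w(h_0+w)^{-2}$. \epf

From now until the end of Section 5 all operators are restricted to $\calH^+$.

\begin{definition}
For a bounded function $\psi$ on $[0,\infty)$, let $Q(\psi)$ be the operator with
$Q(\psi)\Psi_\lambda=N^{-1}\sum_j\psi(u_j(\lambda))\,\Psi_\lambda$.
\end{definition}

\begin{proposition}\label{radial}
Let $w>0$ and $\psi(u)=(u+w)^{-2}$. Then $\|F(\psi(h_0))-Q(\psi)\|\le c\hbar$ for
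all large $N$.
\end{proposition}

\pf The operators $R_j^\pm$ preserve $E_\lambda$. Hence $\Psi_\lambda$ is an
eigenvector of $M(R^+R^-)$, with eigenvalue
$(\Psi_\lambda,R_1^+R_1^-\Psi_\lambda)$. We compute this number in the subspace
of $E_\lambda$ fixed by the permutations of $2,\ldots,N$.

This subspace has the basis $\xi_d=\sum\{\omega_\alpha:\alpha_1=d\}$, where $d$
runs over the distinct parts of $\lambda$. Let $m_d$ be the multiplicity of $d$.
On the subspace, $\Pi=N^{-1}(1+\sum_{l>1}(1l))$ is the orthogonal projection onto
$\Psi_\lambda$, and $C_1=\hbar(1-k)+k\Pi$. Put $S=a_1a_1^*=\hbar T_1x_1$. By
(\ref{jack}),
$$
S\xi_d=y_d\xi_d+\hbar km_d\sum_{d'>d}\xi_{d'},\qquad
k\Pi\xi_d=\hbar km_d\sum_{d'}\xi_{d'},
$$
where $y_d=\hbar(d+1+k(N-1-\#\{l:\lambda_l>d\}))$. So $S$ and
$\tilde S:=S-k\Pi$ are both triangular, with eigenvalues $y_d$ and
$y_d-\hbar km_d$ respectively. Since $\Pi$ has rank one,
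\begin{align*}
k\big(\Psi_\lambda,(S+w)^{-1}(\tilde S+w)^{-1}\Psi_\lambda\big)
&=\tr\big((\tilde S+w)^{-1}-(S+w)^{-1}\big)\\
&=\sum_d\int_{y_d-\hbar km_d}^{y_d}\frac{du}{(u+w)^2}.
\end{align*}
These intervals split into $N$ intervals of length $\hbar k$, with right
endpoints $u_j(\lambda)+\hbar$. Finally $\tilde S=a_1^*a_1+\hbar(1-k)$, so
$(\tilde S+w)^{-1}=R_1^-+O(\hbar)$. The eigenvalue is therefore
$N^{-1}\sum_j\psi(u_j(\lambda))+O(\hbar)$, uniformly in $\lambda$. Now apply
Proposition \ref{res}. \epf

\begin{theorem}\label{pauli}
Let $\rho_N$ be states on $\calH^+$ of bounded energy. Every subsequence has a
further subsequence, and a probability density $f$, such that
\begin{itemize}
\item[(1)] $\tr\rho_NF(b)\to\iint bf$ for all $b\in\calB$;
\item[(2)] $0\le f\le1/(2\pi k)$;
\item[(3)] $\tr\rho_NQ(\psi)\to\iint\psi(h_0)f$ for all bounded continuous
$\psi$;
\item[(4)] $\iint h_0f\le\limsup N^{-1}\tr\rho_NH_0$.
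\end{itemize}
\end{theorem}

\pf By (\ref{lip}), a subsequence of the functions $v\mapsto\tr\rho_NF(e_v)$
converges pointwise to a bounded continuous function $\chi$ with $\chi(0)=1$. Let
$f$ be the tempered distribution whose Fourier transform is $\chi$.

The functions $\theta_w=\frac w{2\pi}(h_0+w)^{-2}$ form an approximate identity
as $w\to0$. Since $u_j(\lambda)\ge\hbar k(N-j)$, Proposition \ref{radial} gives
$$
-c\hbar\le F(\theta_w)\le\frac w{2\pi k}\int_0^\infty\frac{du}{(u+w)^2}+c\hbar
=\frac1{2\pi k}+c\hbar .
$$
Translations are implemented by unitary operators on $\calH^+$, so the same
bounds hold for every translate of $\theta_w$. Thus $0\le f*\theta_w\le1/(2\pi k)$
for all $w$, which proves (2). Testing against wide Gaussians gives
$\iint f=\chi(0)=1$, and then (1) follows by dominated convergence.

The probability measures $\psi\mapsto\tr\rho_NQ(\psi)$ on $[0,\infty)$ have
bounded first moments, by (\ref{actions}), so they are tight. Any limit point
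agrees with the image of $f$ under $h_0$ on the functions $(u+w)^{-2}$, by
Proposition \ref{radial}. These functions determine a measure. This proves (3),
and (4) follows from Fatou's lemma. \epf

\section{Local Equilibrium}

We now identify the profile of a Gibbs state. By Theorem \ref{egorov} the free
energy is invariant under area-preserving rearrangements of the Hamiltonian. For
a radial Hamiltonian it can be found by counting partitions.

\begin{definition}
For $0\le n\le1/k$ and $\epsilon\in\R$, let
\begin{gather*}
s(n):=(1+(1-k)n)\log(1+(1-k)n)-n\log n-(1-kn)\log(1-kn),\\
q(\epsilon):=\max_n\,(s(n)-\epsilon n).
\end{gather*}
For $h=\beta h_0+b$, with $\beta>0$ and $b$ real, bounded and continuous, let
$$
P(h):=\min_{\mu\in\R}\Big\{-\mu+\frac1{2\pi}\iint q(h-\mu)\Big\}.
$$
\end{definition}

The function $s$ is strictly concave. Solving $s'(n)=\epsilon$ shows that the
maximum is attained at the value $n(\epsilon)$ of (\ref{Wu}). Also $q'=-n$, and
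$q(\epsilon)=O(e^{-\epsilon})$ as $\epsilon\to\infty$. The minimizing $\mu$ is
the unique number for which
$$
f_h:=\frac1{2\pi}\,n(h-\mu)
$$
has integral one. By dominated convergence, $P$ is continuous when the functions
$b$ are uniformly bounded and converge locally in measure. For a real Schwartz
function $\phi$,
\begin{equation}\label{dP}
P(h+\varepsilon\phi)=P(h)-\varepsilon\iint\phi f_h+o(\varepsilon).
\end{equation}

\begin{theorem}\label{gibbs}
Let $h=\beta h_0+b$, with $\beta>0$ and $b\in\calB$ real, and let
$K=\beta H_0+NF(b)$ on $\calH^+$. Then $N^{-1}\log\tr e^{-K}\to P(h)$. The states
$e^{-K}/\tr e^{-K}$ have bounded energy and profile $f_h$.
\end{theorem}

Three lemmas come first. For a bounded self-adjoint operator $B$ write
$$
\Lambda(B):=N^{-1}\log\tr e^{-\beta H_0-NB},
$$
and let $\rho_B$ be the corresponding Gibbs state.

\begin{lemma}\label{count}
If $\psi$ is real, continuous and of compact support in $[0,\infty)$, then
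$\Lambda(Q(\psi))\to P(\beta h_0+\psi(h_0))$.
\end{lemma}

\pf Let $\Gamma(u)=\beta u+\psi(u)$. By (\ref{actions}) we must estimate
$\sum_\lambda\exp(-\sum_j\Gamma(u_j(\lambda)))$. The claimed limit is
\begin{equation}\label{lim}
-\mu+\int_0^\infty q(\Gamma-\mu)\,du=\int_0^\infty\big(s(\nu)-\Gamma\nu\big)\,du,
\end{equation}
where $\nu=n(\Gamma-\mu)$ and $\mu$ is chosen so that $\int\nu\,du=1$.

Take $L$ large and divide $[0,L)$ into cells of length $\delta$. Prescribe the
number $N_r$ of the $u_j$ in each cell. This fixes the indices $j$ belonging to
each cell. The corresponding parts $\lambda_j$ form a monotone sequence in a
fixed interval of length $N\delta-kN_r+O(1)$. The number of such sequences is a
binomial coefficient, and by Stirling's formula it is
$$
\exp\big(N\delta\,s(N_r/N\delta)+O(\log N)\big).
$$
(If $N_r$ exceeds $N\delta/k$, it does so by at most one, and we read $s$ as 0.)

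For a lower bound, shorten each interval by $O(1)$. The choices in different
cells then always combine to a partition. Take $N_r/N\delta$ to approximate
$\nu$, with $\sum N_r=N$. This gives the right side of (\ref{lim}) as
$N\to\infty$, then $\delta\to0$, then $L\to\infty$.

For an upper bound, give each particle an extra weight $e^\mu$, multiply by
$e^{-N\mu}$, and drop the constraint on the number of particles. There are only
polynomially many choices of the $N_r$. A cell on which $\Gamma$ has minimum
$\Gamma_r$ contributes at most $\exp(N\delta\,q(\Gamma_r-\mu)+O(\log N))$. The
particles with $u_j\ge L$ have $\lambda_j\ge N(L-k)$ and
$\Gamma(u_j)\ge\beta\lambda_j/N$. They contribute at most
$$
\prod_{d\ge N(L-k)}(1-e^{\mu-\beta d/N})^{-1}\le\exp(cNe^{-\beta L}).
$$
The same three limits give the left side of (\ref{lim}). \epf

Say that $B$ has {\em symbol} $b$ if either $B=F(b)$ with $b\in\calB$ real, or
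$B=Q(\psi)$ and $b=\psi(h_0)$ with $\psi$ as in Lemma \ref{count}.

\begin{lemma}\label{compare}
Suppose $B,B'$ have symbols $b,b'$ with $|b|,|b'|\le m$. Then $\rho_B$ has bounded
energy, and for every $L>0$
$$
\limsup_{N\to\infty}|\Lambda(B)-\Lambda(B')|
\le\frac1{2\pi k}\iint_{h_0\le L}|b-b'|+\frac{c}{L},
$$
where $c$ depends only on $k,\beta,m$.
\end{lemma}

\pf The Gibbs variational principle gives
$\log\tr e^{-K'}\ge\log\tr e^{-K}-\tr\rho(K'-K)$, where $\rho$ is the Gibbs state
of $K$. Apply it to the pairs $(K,K')=(\beta H_0+NB,\beta H_0/2)$ and
$(\beta H_0,\beta H_0+NB)$, and add:
$$
\frac\beta{2N}\tr\rho_BH_0\le
\frac1N\log\frac{\tr e^{-\beta H_0/2}}{\tr e^{-\beta H_0}}
+\tr\rho_0B-\tr\rho_BB .
$$
The first term on the right is bounded, by Lemma \ref{count}. So $\rho_B$, and
likewise $\rho_0$, has bounded energy. By Theorem \ref{pauli}, the last two terms
are then at most $2m+o(1)$ together. Thus $\limsup N^{-1}\tr\rho_BH_0$ is bounded
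in terms of $k,\beta,m$.

The same principle gives $\Lambda(B)-\Lambda(B')\le\tr\rho_B(B'-B)$. Along
subsequences the right side tends to $\iint(b'-b)f$, with $f$ as in Theorem
\ref{pauli}. Use part (2) of that theorem where $h_0\le L$, and part (4)
elsewhere. Then interchange $B$ and $B'$. \epf

The next lemma is a version of Lax's approximation by permutations of squares
\cite{L}.

\begin{lemma}\label{rearr}
Let $h,h^*$ be continuous functions with the same distribution on a closed disc.
There are maps $\Sigma_r$ such that $h\circ\Sigma_r\to h^*$ in measure, and each
$\Sigma_r$ is a composition of time-one maps of smooth Hamiltonians with compact
support in the open disc.
\end{lemma}

\pf Fill most of the disc with a connected array of small equal squares. Order
the squares by the value of $h$ at their centers, and also by the value of $h^*$.
The permutation matching these orders takes $h$ close to $h^*$ in measure. It is
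a product of transpositions of adjacent squares. All our maps preserve area, so
it suffices to realize each transposition outside a set of arbitrarily small
area.

Two adjacent squares form a rectangle, and are exchanged by the half-turn about
its center. Take a smooth centrally symmetric convex domain which nearly fills
the rectangle, and let $\gamma$ be the square of its gauge function. Then
$\gamma$ is even and homogeneous of degree two. So the orbits of its flow have a
common period $T$, and the map at time $T/2$ is the half-turn. Use as Hamiltonian
a smooth function of $\gamma$ which is constant near $0$, has slope $T/2$ on
$[\varepsilon,1-\varepsilon]$, and vanishes for $\gamma\ge1-\varepsilon/2$. \epf

{\em Proof of Theorem \ref{gibbs}.} First let $b\in C_c^\infty(\R^2)$. Let
$\eta\in C_c^\infty(\R^2)$ be real, with flow $\Phi_t$, and put
$U_t=e^{-itNF(\eta)/\hbar}$. By (\ref{quad}),
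$\frac i\hbar[NF(\eta),H_0]=NF(\{h_0,\eta\})$. Integrating this and using Theorem
\ref{egorov}, we obtain
$$
U_1^*KU_1=\beta H_0+NF(h\circ\Phi_1-\beta h_0)+O(1)
$$
in norm. Thus replacing $h$ by $h\circ\Phi_1$ changes $\Lambda$ by $O(1/N)$.

Choose a disc centered at $0$ which contains the support of $b$, and on which $h$
takes its maximum at the boundary. Let $h^*$ be the radially increasing
rearrangement of $h$ on the disc, and let $h^*=h$ outside. Then
$h^*=\beta h_0+\psi(h_0)$, with $\psi$ continuous and of compact support, and
$P(h^*)=P(h)$. With the maps of Lemma \ref{rearr}, put
$b_r=h\circ\Sigma_r-\beta h_0$. These functions lie in $C_c^\infty$, are
uniformly bounded, and converge to $\psi(h_0)$ in measure. For each $r$ we have
$\Lambda(F(b))=\Lambda(F(b_r))+O(1/N)$. Lemmas \ref{compare} and \ref{count} now
give $\Lambda(F(b))\to P(h)$.

For general $b\in\calB$, multiply $b$ by cutoff functions, and use Lemma
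\ref{compare} and the continuity of $P$. That lemma also shows that the Gibbs
state $\rho$ has bounded energy.

It remains to find the profile. Let $\phi$ be a real Schwartz function, let
$I=\iint\phi f_h$, and let $\delta>0$. Choose smooth real functions $g_\pm$ with
$g_+^2+g_-^2=1$, such that $g_+=0$ on $(-\infty,I+\delta]$ and $g_+=1$ on
$[I+2\delta,\infty)$. Put $G_\pm=g_\pm(F(\phi))$, and write
$G_\pm\rho G_\pm=t_\pm\rho_\pm$, where $\rho_\pm$ are states. By Proposition
\ref{bracket} and (\ref{quad}), $\|[K,F(\phi)]\|=O(\hbar)$. Fourier inversion
gives the same bound for $\|[K,G_\pm]\|$, and hence for
$\|\sum_\pm G_\pm KG_\pm-K\|$.

Let $\mathrm{Ent}$ denote von Neumann entropy. The map
$\rho\mapsto\sum_\pm G_\pm\rho G_\pm$ is unital and preserves the trace, so it
does not decrease entropy. Therefore
$\mathrm{Ent}(\rho)\le\sum_\pm t_\pm\mathrm{Ent}(\rho_\pm)+\log2$, and
$$
\sum_\pm t_\pm\big\{\tr\rho_\pm K-\mathrm{Ent}(\rho_\pm)+\log\tr e^{-K}\big\}
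\le\log2+O(\hbar).
$$
Both brackets are nonnegative, by the variational principle. Apply that principle
also to $K-\varepsilon NF(\phi)$, and use $\tr\rho_+F(\phi)\ge I+\delta$. This
shows that the bracket with the sign $+$ is at least
$$
N\big(P(h)-P(h-\varepsilon\phi)+\varepsilon(I+\delta)+o(1)\big).
$$
By (\ref{dP}) this exceeds $N\varepsilon\delta/2$ for a small fixed
$\varepsilon>0$ and large $N$. So $t_+\to0$, and the probability that
$F(\phi)\ge I+2\delta$ tends to zero. The same holds for $-\phi$. Since $F(\phi)$
is uniformly bounded, the profile is $f_h$. \epf

Theorems \ref{hydro} and \ref{gibbs} together give the hydrodynamic limit from
thermal initial data.

\begin{corollary}
Let $V_0=x^2/2+b_0(x)$ and $V=\kappa x^2/2+b(x)$, where $\kappa\ge0$ and
$b_0,b\in\calB$ are real. Prepare the scalar model (\ref{HA}) in its Gibbs state
for the potential $V_0$ at inverse temperature $\beta>0$, and let it evolve in
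the potential $V$. Let $f_0$ be the probability density (\ref{Wu}). Then at every
time $t$ the empirical measure $N^{-1}\sum_j\delta_{x_j}$ converges weakly, in
probability, to the measure with density
$$
\int_{\R}f_0(\Phi_{-t}(x,p))\,dp,
$$
where $\Phi_t$ is the flow of $\dot x=p$, $\dot p=-V'(x)$.
\end{corollary}

\section{Models of Type $B_N$}

In this section $\calH$ is the $L^2$ space for the weight
$\prod_j|x_j|^{2k_1}\prod_{j<l}|x_j^2-x_l^2|^{2k}$, and $p_j=-i\hbar T_j^B$, where
$$
T_j^B=\frac{\partial}{\partial x_j}+k_1\frac{1-\sigma_j}{x_j}
+k\sum_{l\ne j}\Big\{\frac{1-\sigma_{jl}}{x_j-x_l}
+\frac{1-\tau_{jl}}{x_j+x_l}\Big\}.
$$
The facts about the Dunkl transform and the Hermite functions which led to
(\ref{quad}) hold for every reflection group (\cite{dJ}, \cite{R}). Formula
(\ref{ccr}) holds with
$$
c_{jj}=1+2k_1\sigma_j+k\sum_{l\ne j}(\sigma_{jl}+\tau_{jl}),\qquad
c_{jl}=-k(\sigma_{jl}-\tau_{jl}).
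$$
Let the particle index run over $\pm1,\ldots,\pm N$. Put $A_{-j}=-A_j$ and
$C_{-j}=C_j$, and let $M$ be the average over all $2N$ indices. Define $F(\phi)$
as before. It depends only on the even part of $\phi$, where even means
$\phi(-z)=\phi(z)$.

\begin{theorem}
Let $h=h_2+b$, with $b\in\calB$ real and even. Then Theorem \ref{egorov} holds
for $H=H_2+NF(b)$ of type $B_N$, with $c$ depending also on $k_1$. In particular,
it holds for (\ref{HB}) with $V=\kappa x^2/2+b(x)$. Theorem \ref{hydro} holds for
the empirical measures symmetrized under change of sign.
\end{theorem}

\pf For $l\ne\pm j$ let $(jl)$ be the reflection which exchanges the indices
$j,l$ and also $-j,-l$. Then
$$
C_j=\hbar\Big(1+2k_1\sigma_{|j|}+k\sum_{l\ne\pm j}(jl)\Big).
$$
For families which are equivariant under the hyperoctahedral group, the proof of
Lemma \ref{swap} gives
$$
\|M(YCZ-ZCY)\|\le2\hbar(1+2k_1)\|Y_1\|\|Z_1\|+2k\|[Y_1,Z_2]\| .
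$$
The bound (\ref{near}) holds for $l\ne\pm j$, with $2k$ in place of $k$. Since
$b$ is even, $NF(b)=\int\sum_{l>0}\cos A_l(v')\,d\hat b(v')$. The product rule
applies to the invariant function $\sum_{l>0}\cos(\gamma x_l)$, and after a
rotation it yields
$$
\frac i\hbar[NF(b),A_j(v)]=\int i(v\wedge v')W_j(v')\,d\hat b(v').
$$
This is the integrated form of (\ref{kick}). Section 3 used only these three
statements, together with (\ref{ccr}), (\ref{conj}), (\ref{quad}) and the uniform
bound on $C_j$. Its proofs therefore apply, with different constants. \epf

Several questions are left open. The transport theorem covers all spin sectors,
but only for observables which do not act on the spin, so the motion of the spin
densities remains to be found. The exclusion principle and the equilibrium
profile have been proved only for the scalar model of type $A$; the Hermite
polynomials of \cite[Section 5]{D2} are the natural tool for type $B$. Finally,
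the estimate (\ref{main}) is effective up to times of order $\log N$. It says
nothing about the later relaxation of the gas in an anharmonic trap.

\end{document}
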